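\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm]{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\lo}{\mathfrak{l}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\1}{\mathbf{1}}
\newcommand{\lay}{\varphi_{\mathrm{lay}}}
\newcommand{\wall}{\mathrm{wall}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\weakstar}{\stackrel{\ast}{\rightharpoonup}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
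\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Solvation without Well-Separateness:\\ Bulk and Boundary Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the $\Gamma$-limit of the energy per molecule in a sharp interface solvation model with about $\alpha(r)$ molecules of size $r$, in the whole dilute range $1\ll\alpha(r)\ll r^{-3}$ and without assuming that the molecules are well separated. The salt concentration may be fixed, zero, or vanishing at any rate. The limit is the sum of a relaxed self-energy and a macroscopic Poisson--Boltzmann energy. This settles the critical regime left open by Ginster and Gladbach. We also compute the limit up to the boundary of the container. The boundary term they predicted is correct if $\alpha(r)\ll r^{-2}$. It fails in general in the two remaining regimes, where we find the terms that replace it. The main tool is a decomposition of any configuration into clusters of bounded size with almost no increase of energy.
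\end{abstract}

\section{Introduction}

In the sharp interface solvation model studied by Dai, Li, and Lu \cite{DLL}, charged molecules sit in a cavity inside a continuous solvent. The free energy consists of the volume and the area of the cavity, a Lennard-Jones term, and a Poisson--Boltzmann energy. Ginster and Gladbach \cite{GG} considered about $\alpha(r)$ molecules of size $r\to0$ in a fixed container, with $1\ll\alpha(r)\ll r^{-3}$. If the solvent contains ions, they obtain a local $\Gamma$-limit given by a self-energy density $\varphi$. Without ions, the limit is local if $r\alpha(r)\to0$, and purely Coulombic, at the larger energy scale $r\alpha(r)^2$, if $r\alpha(r)\to\infty$.

In the critical regime $\alpha(r)\sim1/r$ both effects are present. Here \cite[Theorem 1.3]{GG} covers only molecules whose distances from each other and from the boundary are much larger than $r$. This excludes ion pairs, shared cavities and crystals, which are the structures that $\varphi$ describes. Two problems are posed in \cite[Section 5]{GG}: to remove this assumption, and to find the energy of molecules that accumulate at the boundary. We solve both. The same proof describes the transition between the models with and without ions.

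For dislocations in the plane, the critical regime was treated in \cite{GLP} under a separation assumption, which Ginster \cite{Gi} removed by a ball construction. In three dimensions, a limit of the type ``self-energy plus Coulomb energy'' was proved for the liquid drop model by Kn\"upfer, Muratov, and Novaga \cite{KMN}; see also \cite{FLS}. There all droplets carry charge of one sign and the permittivity is constant. Here the charges have both signs, the molecules may be polar, and the permittivity is an unknown.

Our proof combines several known ideas. We cut and glue electric fluxes rather than potentials, as in \cite{ACO}. We average over translated grids, as in \cite{CLY,GS,GG}. We round fractional molecules at random, in the manner of Maurey \cite{Pi}. Finally, we use the classical fact that a thin body polarized along its length has a small depolarizing field (see, for example, \cite{WZ}; the related problem of shape independence for dipolar matter is treated in \cite{BGW}). Together these give the cluster decomposition in Proposition \ref{prop:clusters}, which is the main new ingredient.

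\subsection{Setting of the Problem}

There are $N$ species. Species $i$ has a charge profile $\phi_i$, a net charge $q_i=\int\phi_i$, and a Lennard-Jones potential $U_i$. On $\R^N$ we use the norm $|\xi|=\sum_i|\xi_i|$, and $\R^N_+=[0,\infty)^N$. We assume:
\begin{itemize}
\item[(L)] $\Omega\subseteq\R^3$ is open, possibly unbounded, with locally Lipschitz boundary.
\item[(A1)] $\eps(0),\eps(1),\beta>0$, $\gamma\ge0$, $M\geq 1$, and $c_0:=a-\max_i\|U_i^-\|_{L^1(\R^3)}>0$.
\item[(A2)] $\phi_i\in L^\infty(\R^3)$ vanishes outside $B_{R_0}$, where $R_0\ge1$, and $U_i\in L^1(\R^3\setminus B_t)$ for all $t>0$.
\item[(B)] $B:\R\to[0,\infty)$ is convex, vanishes exactly at $0$, and $B(t)/|t|\to\infty$ as $|t|\to\infty$.
\end{itemize}
The condition on $a$ is the one used for the coercivity of $\varphi$ in \cite[Lemma 2.4]{GG}. Condition (B) is weaker than (B1) in \cite{GG}, and (B2) is not needed. By (B), the convex conjugate $B^*$ is finite and $B^*(p)=o(|p|)$ as $p\to0$.

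We work in units in which a molecule has size one. For an open set $O$, let $\A(O)$ be the set of finite sums $\sigma=\sum_je_{i_j}\delta_{x_j}$ with $x_j\in O$ and at most $M$ molecules in any open unit ball of $\R^3$. (In \cite{GG} only balls centered in $O$ are tested. This matters only near $\del O$ and does not affect Theorem \ref{thm:bulk}.) The charge density of $\sigma$ is $f_\sigma=\sum_j\phi_{i_j}(\cdot-x_j)$. For a salt concentration $b\ge0$ put
\begin{align*}
\E^{el}_b(f,u;O)&=\sup_{\psi\in C_c^\infty(O)}\int_O f\psi-\frac{\eps(u)}2|\nabla\psi|^2-b\,uB(\psi)\,dx,\\
\E_b(\sigma;O)&=\inf_{u:O\to\{0,1\}}\Big[a|\sigma|(O)+\int_O\beta(1-u)+u\sum_jU_{i_j}(x-x_j)\,dx+\gamma|Du|(O)+\E^{el}_b(f_\sigma,u;O)\Big].
\end{align*}
By truncation and mollification, the supremum is unchanged if $\psi$ ranges over the closure of $C_c^\infty(O)$ in the Dirichlet norm. The dual norm is denoted by $\|\cdot\|_{H^{-1}(O)}$.

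Let $\Omega_r=\Omega/r$ and $b_r\ge0$. If $\rho$ is the image of some $\sigma\in\A(\Omega_r)$ under $y\mapsto ry$, set
\[
E_r(\rho)=\E_{b_r}(\sigma;\Omega_r),\qquad Q_r\rho=r^{-3}f_\sigma(\cdot/r).
\]
Otherwise set $E_r(\rho)=+\infty$. For $b_r=1$ and $b_r=0$ these are the two energies of \cite{GG}. We also write $Q_0\rho=\sum_iq_i\rho^i$. Throughout, $\alpha=\alpha(r)$ satisfies
\begin{equation}\label{eq:regime}
\alpha\to\infty,\qquad r^3\alpha\to0,\qquad b_r\to b\in[0,\infty),\qquad r\alpha\to\lambda\in[0,\infty],\qquad \frac{b_r}{r^3\alpha}\to\kappa\in[0,\infty].
\end{equation}
For bounded $b_r$ the last three limits always exist along a subsequence. Note that $\kappa<\infty$ implies $b=0$.

\subsection{Heuristics and Scaling}

A slowly varying potential $\psi(y)=\Psi(ry)$ gains $\alpha\int\Psi\,dQ_0\rho$ from molecules distributed like $\alpha\rho$. It costs $\frac{\eps(1)}{2r}\int|\nabla\Psi|^2+b_rr^{-3}\int B(\Psi)$. Dividing by $\alpha$ suggests the long-range energy
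\begin{equation}\label{eq:W}
W(\mu)=\sup_{\Psi\in C_c^\infty(\Omega)}\Big\{\int_\Omega\Psi\,d\mu-\frac{\eps(1)}{2\lambda}\int_\Omega|\nabla\Psi|^2\,dx-\kappa\int_\Omega B(\Psi)\,dx\Big\},
\end{equation}
where $1/\infty=0$, and $W=0$ if $\lambda=0$ or $\kappa=\infty$.

The rest of the energy should be a sum over small clusters. However, cutting a crystal into cubes of side $L$ may create surface charges whose energy is of order $L^3$, the order of the bulk energy. We avoid this by cutting gradually, and by cutting into thin plates parallel to the mean electric displacement.

The wall of the container has room for about $r^{-2}$ molecules. One therefore expects a further threshold at $\alpha\sim r^{-2}$.

\subsection{Main Results}

Let $H_\nu=\{x\cdot\nu<0\}$. For $O=\R^3$ or $O=H_\nu$, and with $b$ as in \eqref{eq:regime}, define
\begin{equation}\label{eq:phi}
\varphi_O(\xi)=\inf\Big\{\sum_{k=1}^n\theta_k\E_b(\omega_k;O):\ n\in\N,\ \theta_k\ge0,\ \omega_k\in\A(O),\ \sum_{k=1}^n\theta_k\omega_k(O)=\xi\Big\},
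\end{equation}
which is $+\infty$ outside $\R^N_+$. Put $\varphi=\varphi_{\R^3}$ and $\varphi_\del(\nu,\cdot)=\varphi_{H_\nu}$. By Lemma \ref{lem:phi}, $\varphi$ is the self-energy of \cite{GG}. We abbreviate $\int\varphi(\frac{d\rho}{d|\rho|})\,d|\rho|$ by $\int\varphi(d\rho)$.

\begin{theorem}\label{thm:bulk}
Assume \eqref{eq:regime}. With respect to vague convergence of $\rho_r/\alpha$ in $\Omega$, the functionals $E_r/\alpha$ $\Gamma$-converge to
\[
E(\rho)=\int_\Omega\varphi(d\rho)+W(Q_0\rho).
\]
\end{theorem}

The cases $b_r=1$, and $b_r=0$ with $\lambda=0$, contain Theorems 1.1 and 1.2 of \cite{GG}. For $\lambda>0$ and $0<\kappa<\infty$ the charges are partially screened. Evaluating \eqref{eq:W} for $\kappa=0$ solves the first problem.

\begin{corollary}\label{cor:critical}
Let $b_r=0$. If $r\alpha\to\lambda\in(0,\infty)$, then, with no separation assumption, $E_r/\alpha$ $\Gamma$-converges to
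\[
\int_\Omega\varphi(d\rho)+\frac{\lambda}{2\eps(1)}\|Q_0\rho\|^2_{H^{-1}(\Omega)}.
\]
If $r^{-1}\ll\alpha\ll r^{-3}$, the $\Gamma$-limit is $\int_\Omega\varphi(d\rho)$ if $Q_0\rho=0$, and $+\infty$ otherwise.
\end{corollary}

The upper bound in the first statement was indicated in a remark in \cite[Section 4.2]{GG}. The second statement gives the energy of neutral states, which vanishes at the scale of \cite[Theorem 1.4]{GG}.

For the boundary we need one more density. For $h,L\in\N$, an \emph{$(h,L)$-patch} is a configuration in $\A(H_\nu)$ contained in $\{x-t\nu:x\in S,\ 0<t<h\}$ for some open square $S\subset\del H_\nu$ of side $L$. For $m,\xi\in\R^N$ let
\begin{gather*}
\Pi_{h,L}(\nu,m)=L^{-2}\sup\{m\cdot\omega(H_\nu)-\E_b(\omega;H_\nu):\omega\text{ is an $(h,L)$-patch}\},\\
\Pi=\sup_h\limsup_{L\to\infty}\Pi_{h,L},\qquad \lay(\nu,\xi)=\sup_{m}\big(m\cdot\xi-\Pi(\nu,m)\big).
\end{gather*}
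Thus $\lay(\nu,\xi)$ is the relaxed energy per area of a layer with $\xi$ molecules per area. For a measure $\rho$ on $\del\Omega$ put $\Phi(\rho)=\int_{\del\Omega}\varphi(d\rho)$ if $\kappa=\infty$ or $Q_0\rho=0$, and $\Phi(\rho)=+\infty$ otherwise.

\begin{theorem}\label{thm:boundary}
Let $\Omega$ be bounded and of class $C^1$, with outer normal $\nu$. Assume \eqref{eq:regime} and $r^2\alpha\to\tau\in[0,\infty]$. With respect to weak-$*$ convergence of $\rho_r/\alpha$ in the dual of $C(\overline\Omega;\R^N)$, the functionals $E_r/\alpha$ $\Gamma$-converge to $E(\rho|_\Omega)+E_\del(\rho|_{\del\Omega})$, where
\[
E_\del(\rho)=\begin{cases}
\displaystyle\int_{\del\Omega}\varphi_\del(\nu,d\rho)&\text{if }\tau=0,\\[2ex]
\displaystyle\inf_{\xi\in L^1(\del\Omega;\R^N_+)}\Big\{\frac1\tau\int_{\del\Omega}\lay(\nu,\xi)\,d\Hm^2+\Phi\Big(\rho-\frac\xi\tau\Hm^2|_{\del\Omega}\Big)\Big\}&\text{if }0<\tau<\infty,\\[2ex]
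\Phi(\rho)&\text{if }\tau=\infty.
\end{cases}
\]
\end{theorem}

\begin{remark}
The first line is the formula predicted in \cite[Section 5]{GG}. It does not hold in general for any $\tau>0$. Take $N=M=1$, $\phi_1=0$, $\gamma=0$ and $U_1=2\beta\1_{B_1}$. The unit balls around the molecules are then disjoint, so $\varphi(1)=a+\frac{4\pi}3\beta$ and $\varphi_\del(\nu,1)=a+\frac{2\pi}3\beta$. For $\tau>0$, a unit Dirac mass on $\del\Omega$ costs $\varphi(1)>\varphi_\del(\nu,1)$. The gap persists if a negative tail of small $L^1$-norm is added to $U_1$.
\end{remark}

Section \ref{sec:prelim} collects preliminaries, and Section \ref{sec:clusters} contains the cluster decomposition. Theorems \ref{thm:bulk} and \ref{thm:boundary} are proved in Sections \ref{sec:bulk} and \ref{sec:boundary}.

\section{Preliminaries}\label{sec:prelim}

In Sections \ref{sec:prelim} and \ref{sec:clusters}, the constants $c,C$ depend only on the data in (A1) and (A2). In particular, they do not depend on $O$ or $b$. We always take $\eta\in(0,\frac12)$, and $\Nb_s(A)$ is the open $s$-neighborhood of $A$. By Sobolev's inequality,
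\begin{equation}\label{eq:sobolev}
\|g\|_{H^{-1}(O)}\le\|g\|_{H^{-1}(\R^3)}\le C\|g\|_{6/5}.
\end{equation}
Using (A1), and testing with $u=0$ exactly on the unit balls around the molecules, we find
\begin{equation}\label{eq:crude}
c_0|\sigma|(O)\le\E_b(\sigma;O)\le C|\sigma|(O)^2 .
\end{equation}

\subsection{Duality}

A pair $(J,p)\in L^2(O;\R^3)\times L^\infty(O)$ is \emph{admissible} for $u$ if $p=0$ on $\{u=0\}$. Its energy is
\[
\D_b(u,J,p)=\int_O\frac{|J|^2}{2\eps(u)}+(bB)^*(p)\,dx .
\]
Here $(bB)^*=bB^*(\cdot/b)$ if $b>0$. If $b=0$, finite energy forces $p=0$.

\begin{lemma}\label{lem:dual}
Let $f$ be bounded with compact support.
\begin{enumerate}[label=(\roman*)]
\item If $(J,p)$ is admissible and $f=\div J+p+g$ in $O$, then
$\E^{el}_b(f,u;O)\le(1+\eta)\D_b(u,J,p)+C\eta^{-1}\|g\|_{H^{-1}(O)}^2$.
\item There is an admissible pair with $f=\div J+p$ in $O$ and $\D_b(u,J,p)=\E^{el}_b(f,u;O)$.
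\end{enumerate}
\end{lemma}

\begin{proof}
(i) Test the equation with $\psi$. Use $p\psi\le(bB)^*(p)+buB(\psi)$ and
\[
-J\cdot\nabla\psi\le(1+\eta)\frac{|J|^2}{2\eps(u)}+\frac{\eps(u)}{2(1+\eta)}|\nabla\psi|^2 .
\]
The remaining part of the Dirichlet term absorbs $\langle g,\psi\rangle$ by Young's inequality.

(ii) Let $O$ be bounded. Replace $B$ by a convex Lipschitz function $\tilde B$ that agrees with it on $[-T,T]$. The modified problem has a maximizer $\psi\in H^1_0(O)$. By the sum rule for subdifferentials, $-\div(\eps(u)\nabla\psi)+p=f$ with $p\in bu\,\del\tilde B(\psi)$ a.e. Since $p$ has the sign of $\psi$, Stampacchia's truncation argument gives $\|\psi\|_\infty\le C\|f\|_\infty|\supp f|^{2/3}$. Choose $T$ larger than this bound, so that $p\in bu\,\del B(\psi)$. With $J=-\eps(u)\nabla\psi$, Young's inequalities are equalities, and $\D_b(u,J,p)$ equals the value of the primal functional at $\psi$. Hence $\D_b\le\E_b^{el}$.

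For unbounded $O$, apply this in $O\cap B_R$. The pairs are bounded in $L^2\times L^\infty$, and a weak-$*$ limit satisfies $\D_b\le\E_b^{el}$ by convexity. The reverse inequality follows from (i).
\end{proof}

A \emph{state} in $O$ is a quadruple $(\sigma,u,J,p)$ with $\sigma\in\A(O)$, $(J,p)$ admissible for $u$, and $f_\sigma=\div J+p$ in $O$, for which the following measures on $O$ are finite:
\begin{align*}
\lo&=\sum_j\Big(a+\int_Ou\,U_{i_j}(x-x_j)\,dx\Big)\delta_{x_j}+\beta(1-u)\,dx+\gamma|Du|,\\
\en&=\lo+\Big(\frac{|J|^2}{2\eps(u)}+(bB)^*(p)\Big)dx .
\end{align*}
We extend these measures, and $J$, by zero to $\R^3$. By Lemma \ref{lem:dual}, $\E_b(\sigma;O)$ is the infimum of $\en(O)$ over all states with configuration $\sigma$. Moreover,
\begin{equation}\label{eq:coercive}
\en\ge c\,\big(|\sigma|+(1-u)\,dx+|J|^2\,dx\big)\quad\text{on }O.
\end{equation}

\subsection{Cut-Off Arguments}

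\begin{lemma}\label{lem:cutoff}
\begin{enumerate}[label=(\roman*)]
\item For every $R$ there is $\chi\in C_c^\infty(\R^3;[0,1])$ with $\chi=1$ on $B_R$ and $\|\nabla\chi\|_3\le\eta$.
\item For every compact $A\subset\Omega$ there is $\chi\in C_c^\infty(\Omega;[0,1])$ with $\chi=1$ on $A$ and $\|\zeta\nabla\chi\|_2\le\eta\|\nabla\zeta\|_2$ for all $\zeta\in C_c^\infty(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), interpolate linearly in $\log|x|$ over a long interval and mollify. For (ii), take $\chi_1$ as in (i), so that $\|\zeta\nabla\chi_1\|_2\le C\|\nabla\chi_1\|_3\|\nabla\zeta\|_2$. On $\Omega\cap\supp\chi_1$, the Hardy and Sobolev inequalities bound the $L^2$-norm of $\zeta/\dist(\cdot,\del\Omega)$ by a multiple of $\|\nabla\zeta\|_2$. Multiply $\chi_1$ by a logarithmic cut-off $\chi_2$ in the distance to $\del\Omega$, for which $|\nabla\chi_2|\dist(\cdot,\del\Omega)$ is sufficiently small.
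\end{proof}

From now on we fix $s=s(\eta)\ge2R_0$ with $\gamma/s\le\eta\beta$ and $\max_i\int_{|x|\ge s}|U_i|\le c_0\eta$.

\begin{lemma}\label{lem:phase}
Let $\lo$ belong to $(\sigma,u)$, let $A\subset\R^3$, and let $\omega\le\sigma$ be a subconfiguration contained in $A$. There is $u':O\to\{0,1\}$ with $u'=u$ in $\Nb_s(A)$ and $u'=1$ outside $\Nb_{2s}(A)$, such that the measure $\lo'$ of $(\omega,u')$ satisfies $\lo'(O)\le(1+\eta)\lo(\Nb_{2s}(A))$.
\end{lemma}

\begin{proof}
Let $\theta=\min\{1,(2-\dist(\cdot,A)/s)_+\}$ and $1-u'=\1_{\{\theta(1-u)>t\}}$ with $t\in(0,1)$. If $\gamma>0$, the coarea formula gives a $t$ with
\[
|Du'|(O)\le|D(\theta(1-u))|(O)\le|Du|(O\cap\Nb_{2s}(A))+\frac1s\int_{O\cap\Nb_{2s}(A)}(1-u)\,dx .
\]
The volume term does not increase. The Lennard-Jones term of each molecule of $\omega$ changes by at most $c_0\eta$, while each molecule contributes at least $c_0$ to $\lo$.
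\end{proof}

\begin{lemma}[Gluing]\label{lem:glue}
Let $(\omega_k,u_k,J_k,p_k)$ be finitely many states in $O$, with measures $\en_k$. Let $\chi_k:\R^3\to[0,1]$ be Lipschitz, compactly supported, and equal to $1$ on $\Nb_{R_0}(\supp\omega_k)$. Assume that the sets $V_k=\Nb_{2s}(\supp\chi_k)$ are disjoint and that $(J_0,p_0)\in L^2\times L^\infty$ vanishes on all of them. Put $g_k=-J_k\cdot\nabla\chi_k$. Then $\sigma=\sum_k\omega_k\in\A(O)$ and
\[
\E_b(\sigma;O)\le(1+2\eta)\Big(\sum_k\en_k(O)+\D_b(1,J_0,p_0)\Big)+\frac C\eta\Big\|\sum_kg_k-\div J_0-p_0\Big\|^2_{H^{-1}(O)} .
\]
\end{lemma}

\begin{proof}
No unit ball meets two of the $\omega_k$, so $\sigma\in\A(O)$. Apply Lemma \ref{lem:phase} to $u_k$ with $A=\supp\chi_k$, and set $u=\prod_ku_k'$. Passing from $u_k'$ to $u$ changes each Lennard-Jones term by at most another $c_0\eta$. In $O$ we have
\begin{equation}\label{eq:trunc}
f_{\omega_k}=\chi_kf_{\omega_k}=\div(\chi_kJ_k)+\chi_kp_k+g_k .
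\end{equation}
Multiplication by $\chi_k$ does not increase the integrand of $\D_b$. Now use Lemma \ref{lem:dual}(i) with $J=J_0+\sum\chi_kJ_k$ and $p=p_0+\sum\chi_kp_k$.
\end{proof}

\subsection{Stability of Bounded Clusters}

\begin{lemma}\label{lem:stable}
Given $L$ and $\eta$, there are $R,t>0$ with the following property. Let $O,O'$ be open with $O'\cap B_R\subset O$ and $|(O\setminus O')\cap B_R|\le t$, and let $|b-b'|\le t$. Suppose that $\omega\in\A(O\cap B_L)$ and that its translate $\omega'$ by a vector $v$, $|v|\le t$, lies in $O'$. Then
$\E_{b'}(\omega';O')\le\E_b(\omega;O)+\eta$.
\end{lemma}

\begin{proof}
Let $x_j$ be the molecules of $\omega$. Their number and, by \eqref{eq:crude}, both energies are bounded by a constant $C_L$. Fix a small $\delta>0$ and assume $t\leq1$.

\textbf{Step 1: Potentials.} There are $T$, $R_1>L+R_0+1$ and an arbitrarily small $w>0$, independent of $O'$, $b'$ and $u'$, such that $\E^{el}_{b'}(f_{\omega'},u';O')$ is attained up to $\delta$ by a Lipschitz function $\psi$ with compact support in $O'\cap B_{R_1}$, with $|\psi|\le T$, and with $\psi=0$ on $Z=\bigcup_jB_w(x_j)$.

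Indeed, start from an almost optimal $\psi$ with nonnegative value, so that $\|\nabla\psi\|_2+\|\psi\|_6\le C_L$. Truncation at $\pm T$ loses at most $C_LT^{-5}$. Multiplication by a cut-off $\chi$ from Lemma \ref{lem:cutoff}(i) increases $\|\sqrt{\eps(u')}\nabla\psi\|_2$ by at most $C_L\|\nabla\chi\|_3$. Finally, multiply by cut-offs that vanish on $B_w(x_j)$ and equal $1$ outside $B_{2w}(x_j)$. This increases the same norm by at most $C_LTw^{1/2}$ and changes $\int f_{\omega'}\psi$ by at most $C_LTw^3$. None of these operations increases $B(\psi)$.

\textbf{Step 2: Phase fields.} Let $u$ be optimal up to $\delta$ for $\E_b(\omega;O)$. Lemma \ref{lem:phase}, with $A=B_{R_1}$ and $\delta$ in place of $\eta$, gives $\tilde u$ with $\tilde u=u$ in $B_{R_1}$ and $\tilde u=1$ outside a fixed ball, at a cost $C_L\delta$ in the local terms. Let $R$ exceed the radius of that ball. Put $u'=\tilde u\1_{\R^3\setminus Z}$ in $O'\cap B_R$ and $u'=1$ in $O'\setminus B_R$.

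Compared with $\tilde u$, the volume and surface terms increase by at most $C_Lw^2$. With $U=U_{i_j}$, the Lennard-Jones term of the $j$th molecule increases by at most
\[
\|U(\cdot-v)-U\|_{L^1(\R^3\setminus B_w)}+\int_{Z\cup((O\setminus O')\cap B_R)}U^-(x-x_j)\,dx+2\int_{|x|\geq R-L}|U|\,dx .
\]
The function $\psi$ from Step 1 is a competitor in $O$, and $u'=u$ where $\psi\ne0$. Therefore
\[
\E^{el}_{b'}(f_{\omega'},u';O')\le\E^{el}_b(f_\omega,u;O)+\delta+T\|f_{\omega'}-f_\omega\|_1+t\,|B_{R_1}|\max_{[-T,T]}B .
\]
All errors are small if we choose $\delta$, then $T,R_1,w$, then $R$, and finally $t$.
\end{proof}

\begin{corollary}\label{cor:stable}
Given $L$ and $\eta$, there are $R,\delta>0$ and $t\in(0,\eta]$ such that the following holds.
\begin{enumerate}[label=(\roman*)]
\item If $\omega\in\A(O)$ has diameter at most $L$ and distance at least $R$ from $\del O$, and $|b-b'|\le t$, then $|\E_{b'}(\omega;O)-\E_b(\omega;\R^3)|\le\eta$.
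\item If $|\nu-\nu'|\le\delta$ and $\omega\in\A(H_\nu\cap B_L)$, its translate $\omega'$ by $-t\nu$ lies in $H_{\nu'}$ and $\E_b(\omega';H_{\nu'})\le\E_b(\omega;H_\nu)+\eta$.
\item Let $\Omega$ be bounded and $C^1$; here $\delta$ also depends on $\Omega$. Let $r$ be small, $x_0\in\del\Omega$, $\nu=\nu(x_0)$, and $y\in\del\Omega_r$ with $|ry-x_0|\le\delta$. Then $\del\Omega_r\cap B_L(y)$ lies within distance $t$ of $y+\del H_\nu$. For $\omega\in\A(\Omega_r\cap B_L(y))$, the translate $\omega'$ by $-y-t\nu$ lies in $H_\nu$ and
\[
\E_b(\omega';H_\nu)\le\E_{b_r}(\omega;\Omega_r)+\eta .
\]
For $\omega\in\A(H_\nu\cap B_L)$, the translate $\omega'$ by $y-t\nu$ lies in $\Omega_r$ and
\[
\E_{b_r}(\omega';\Omega_r)\le\E_b(\omega;H_\nu)+\eta .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), apply Lemma \ref{lem:stable} in both directions. Given $R$ and $t$, if $\delta$ and $r$ are small, then within $B_R$ both $H_{\nu'}$ and $\Omega_r-y$ lie between $H_\nu-t\nu$ and $H_\nu+t\nu$. Apply Lemma \ref{lem:stable} to these inclusions, with $v=-2t\nu$ and $t$ small.
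\end{proof}

\section{Clusters and the Self-Energy}\label{sec:clusters}

\subsection{Cutting Out a Cluster}

Given a state $(\sigma,u,J,p)$, write $f_j=\phi_{i_j}(\cdot-x_j)$ and define
\[
P(x)=\sum_j(x-x_j)f_j(x),\qquad F=J+P .
\]
The field $P$ is the polarization of the molecules. The supports of the $f_j$ have bounded overlap, so \eqref{eq:coercive} gives, for every Borel set $A$,
\begin{equation}\label{eq:F}
\int_A|F|^2\,dx\le C\,\en(\Nb_{R_0}(A)).
\end{equation}

\begin{lemma}\label{lem:cut}
Let $\chi\in C_c^2(\R^3;[0,1])$ and $V=\Nb_{2s}(\supp\chi)$. Suppose that $\|\zeta\|_{L^2(V)}\le\Lambda\|\nabla\zeta\|_2$ for all $\zeta\in C_c^\infty(O)$. Then there is a configuration $\omega$ with $\sigma|_{\{\chi=1\}}\le\omega\le\sigma|_{\{\chi>0\}}$ and
\[
\E_b(\omega;O)\le(1+\eta)\en(V)+\frac C\eta\Big(\|F\cdot\nabla\chi\|_{H^{-1}(O)}^2+|\sigma|(\{0<\chi<1\})+\Lambda^2\|\nabla^2\chi\|_\infty^2\,\en(V)\Big).
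\]
\end{lemma}

\begin{proof}
Let $X_j\in\{0,1\}$ be independent random variables with means $\chi(x_j)$, and let $g_1=\sum_j(X_j-\chi(x_j))f_j$. Since $H^{-1}(O)$ is a Hilbert space,
\[
\mathbb E\|g_1\|^2_{H^{-1}(O)}=\sum_j\chi(x_j)(1-\chi(x_j))\|f_j\|^2_{H^{-1}(O)}\le C|\sigma|(\{0<\chi<1\}).
\]
Fix an outcome of positive probability for which $\|g_1\|^2_{H^{-1}(O)}$ obeys this bound. Let $\omega$ consist of the molecules with $X_j=1$.

On the support of $f_j$ we have $\chi(x_j)=\chi(x)-\nabla\chi(x)\cdot(x-x_j)+O(\|\nabla^2\chi\|_\infty)$, and the remainder vanishes unless $x_j\in\Nb_{R_0}(\supp\chi)$. Hence
\[
\sum_j\chi(x_j)f_j=\chi f_\sigma-P\cdot\nabla\chi+g_2,
\]
where $g_2$ vanishes outside $V$ and $\|g_2\|_2^2\le C\|\nabla^2\chi\|^2_\infty|\sigma|(V)$. In particular, $\|g_2\|_{H^{-1}(O)}\le\Lambda\|g_2\|_2$. Using $f_\sigma=\div J+p$, we obtain
\[
f_\omega=\div(\chi J)+\chi p-F\cdot\nabla\chi+g_1+g_2\quad\text{in }O .
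\]
Take $u'$ from Lemma \ref{lem:phase} with $A=\supp\chi$, and apply Lemma \ref{lem:dual}(i) to the pair $(\chi J,\chi p)$.
\end{proof}

It remains to find cut-offs for which $F\cdot\nabla\chi$ is small. Let $Q=(0,1)^3$ and $\delta,w\in(0,\frac14)$. Fix $\vartheta\in C_c^\infty(\R;[0,1])$, supported in $[\delta,1-\delta]$ and equal to $1$ on $[2\delta,1-2\delta]$. Put $\theta(x)=\vartheta(x_1)\vartheta(x_2)\vartheta(x_3)$. For a unit vector $n$ and $t\in[0,1)$, define the \emph{plates}
\begin{equation}\label{eq:plates}
\chi_k(x)=\theta(x)\,\vartheta\Big(\frac{x\cdot n}w-t-k\Big),\qquad k\in\Z .
\end{equation}
At most $C/w$ of them are nonzero. Their supports have distance at least $2\delta w$ from each other and at least $\delta$ from $\del Q$. Their $C^2$-norms are at most $C_{\delta,w}$, uniformly in $n$ and $t$.

\begin{lemma}\label{lem:plates}
Let $G\in L^2(Q;\R^3)$ have mean $\bar G$. Let $G_K$ be obtained by averaging $G$ over each of the $K^3$ subcubes of side $1/K$. If $n\cdot\bar G=0$, then
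\[
\sum_k\|G\cdot\nabla\chi_k\|^2_{H^{-1}(\R^3)}\le C_\delta w^{2/3}\|G\|_2^2+C_{\delta,w}\big(\|G_K-\bar G\|_2^2+K^{-2}\|G\|_2^2\big).
\]
The same inequality, with the same constants, holds after rescaling $Q$ and the plates to any cube.
\end{lemma}

\begin{proof}
Split $G=\bar G+(G_K-\bar G)+(G-G_K)$. Since $n\cdot\bar G=0$, only $\theta$ is differentiated in $\bar G\cdot\nabla\chi_k$. This function is thus bounded by $C_\delta|\bar G|$ and supported in a set of measure at most $Cw$. By \eqref{eq:sobolev}, its squared norm is at most $C_\delta|\bar G|^2w^{5/3}$. Summing over the $C/w$ plates gives the first term. The second term follows directly from \eqref{eq:sobolev}. For the third, Poincar\'e's inequality on the subcubes gives
\[
\int_Q(G-G_K)\cdot\zeta\nabla\chi_k\,dx\le\frac CK\|G\|_2\|\nabla(\zeta\nabla\chi_k)\|_{L^2(Q)}\le\frac{C_{\delta,w}}K\|G\|_2\|\nabla\zeta\|_{L^2(\R^3)}
\]
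for $\zeta\in C_c^\infty(\R^3)$. Under dilation by $\ell$, both sides of the asserted inequality are multiplied by $\ell^3$.
\end{proof}

\subsection{The Cluster Decomposition}

\begin{proposition}\label{prop:clusters}
For every $\eta$ there is $L\in\N$, independent of $O$, $b$ and the number of molecules, with the following property. For every state $(\sigma,u,J,p)$ in $O$ there are disjoint open sets $V_k$ of diameter at most $L$ and nonzero configurations $\omega_k\le\sigma|_{V_k}$ such that
\begin{equation}\label{eq:clusters}
\Big|\sigma-\sum_k\omega_k\Big|(O)+\sum_k\big(\E_b(\omega_k;O)-\en(V_k)\big)_+\le\eta\,\en(O).
\end{equation}
\end{proposition}

\begin{proof}
It suffices to prove \eqref{eq:clusters} with $C\eta$ on the right. Let $\delta=\eta^2$. We will choose $w$ small, and then integers $K,I,\ell_0$ large, with $\delta w\ell_0\ge2s$.

\textbf{Step 1: Choice of the grid.} Put $\ell_i=\ell_0K^i$ for $0\le i\le I$. For $z\in[0,\ell_I)^3$ consider the nested grids of cubes with vertices $z+\ell_i\Z^3$. Let $F_i$ be obtained by averaging $F$ over the cubes of the $i$th grid. The increments $F_{i-1}-F_i$ are orthogonal in $L^2$, so $\sum_{i=1}^I\|F_{i-1}-F_i\|_2^2\le\|F\|_2^2$.

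Let $m_i(z)$ be the number of molecules within distance $2\delta\ell_i$ of a face of the $i$th grid. Its mean over $z$ is at most $12\delta|\sigma|(O)$. Choose $z$ and $i\in\{1,\dots,I\}$ uniformly at random. By Markov's inequality, each of the estimates
\begin{equation}\label{eq:scale}
m_i(z)\le36\,\delta\,|\sigma|(O),\qquad\|F_{i-1}-F_i\|_2^2\le\frac3I\|F\|_2^2
\end{equation}
fails with probability at most $\frac13$. Fix $z$ and $i$ for which both hold.

\textbf{Step 2: Choice of the plates.} In each cube of the $i$th grid take the rescaled plates \eqref{eq:plates}, with $n$ orthogonal to the mean of $F$ over that cube. By averaging, choose $t$ so that at most a fraction $4\delta$ of the molecules in the cube satisfy $\dist(x\cdot n/w-t,\Z)<2\delta$ in the rescaled coordinates.

Enumerate all these plates as $\chi_k$, and let $V_k=\Nb_{2s}(\supp\chi_k)$. Since $2s\le\delta w\ell_i$, the sets $V_k$ are disjoint and each lies in its cube. By \eqref{eq:scale}, all but at most $40\delta|\sigma|(O)$ molecules lie in one of the sets $\{\chi_k=1\}$.

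\textbf{Step 3: The estimate.} Let $\omega_k$ be given by Lemma \ref{lem:cut}, and discard the empty ones. By Sobolev's inequality we may take $\Lambda=C\ell_i$, so that $\Lambda^2\|\nabla^2\chi_k\|_\infty^2\le C_{\delta,w}\ell_0^{-2}$. Sum Lemma \ref{lem:plates} over the cubes and use \eqref{eq:scale}, \eqref{eq:F} and \eqref{eq:coercive}. The left side of \eqref{eq:clusters} is then at most
\[
\Big[\eta+\frac C\eta\Big(\delta+C_\delta w^{2/3}+C_{\delta,w}\big(I^{-1}+K^{-2}+\ell_0^{-2}\big)\Big)\Big]\en(O).
\]
Choosing the parameters in the stated order makes the bracket at most $C\eta$. Take $L=2\ell_I$.
\end{proof}

\subsection{The Limit Energy}

\begin{lemma}\label{lem:phi}
\begin{enumerate}[label=(\roman*)]
\item For every $\eta$ there is a finite set $\mathcal S\subset\A(\R^3)\setminus\{0\}$ such that every $\xi\in\R^N_+$ can be written as $\xi=\sum_{\omega\in\mathcal S}\theta_\omega\,\omega(\R^3)$, with $\theta_\omega\ge0$ and $\sum_{\omega}\theta_\omega\E_b(\omega;\R^3)\le(1+\eta)\varphi(\xi)$.
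\item The functions $\varphi$ and $\varphi_\del$ are continuous on $\R^N_+$ and $S^2\times\R^N_+$, respectively. They are convex and positively $1$-homogeneous in $\xi$, and $c_0|\xi|\le\varphi_\del(\nu,\xi)\le\varphi(\xi)\le C|\xi|$ on $\R^N_+$.
\item $\varphi(\xi)$ is the infimum of $\liminf_n\E_b(\sigma_n;\R^3)/z_n$ over all $\sigma_n\in\A(\R^3)$ and $z_n>0$ with $\sigma_n(\R^3)/z_n\to\xi$. This is the definition used in \cite{GG}.
\end{enumerate}
\end{lemma}

\begin{proof}
Convexity and homogeneity follow from \eqref{eq:phi}. The bounds follow from \eqref{eq:crude} and Corollary \ref{cor:stable}(i).

Let $O$ be $\R^3$ or $H_\nu$, and take $L$ from Proposition \ref{prop:clusters}. Nonzero configurations $\omega\in\A(O)$ of diameter at most $L$ have only finitely many compositions $n=\omega(O)$, and the set of these does not depend on $O$. Let $\mathsf e_O(n)$ be the infimum of $\E_b(\omega;O)$ over such configurations with composition $n$, and put
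\[
\varphi_{O,L}(\xi)=\min\Big\{\sum_n\theta_n\mathsf e_O(n):\ \theta_n\ge0,\ \sum_n\theta_nn=\xi\Big\}.
\]
Apply Proposition \ref{prop:clusters} to an almost optimal state for $\sigma\in\A(O)$, and regard each discarded molecule as a cluster of its own. This gives $\varphi_{O,L}(\sigma(O))\le(1+C\eta)\E_b(\sigma;O)$. Since $\varphi_{O,L}$ is convex and homogeneous,
\begin{equation}\label{eq:phiL}
\varphi_O\le\varphi_{O,L}\le(1+C\eta)\varphi_O .
\end{equation}
Choosing one almost optimal cluster for each $n$, and renaming $\eta$, proves (i).

The function $\varphi_{O,L}$ is polyhedral and hence continuous on $\R^N_+$. Moreover, $\nu\mapsto\mathsf e_{H_\nu}(n)$ is continuous. Indeed, a cluster far from $\del H_\nu$ can be placed equally far from $\del H_{\nu'}$, and Corollary \ref{cor:stable}(i) applies. Any other cluster lies in a fixed ball after a tangential translation, and Corollary \ref{cor:stable}(ii) applies. Since $\sum_n\theta_n\le|\xi|$, the function $\varphi_{H_\nu,L}(\xi)$ is jointly continuous. Letting $\eta\to0$ in \eqref{eq:phiL} proves (ii).

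The infimum in (iii) is at least $\varphi(\xi)$, by continuity and since $\varphi(\sigma_n(\R^3))\le\E_b(\sigma_n;\R^3)$. Conversely, given a representation as in \eqref{eq:phi}, place $\lfloor z\theta_k\rfloor$ copies of each $\omega_k$ very far apart. By Lemma \ref{lem:glue}, Lemma \ref{lem:cutoff}(i) and \eqref{eq:sobolev}, the energy is at most $(1+3\eta)z\sum_k\theta_k\E_b(\omega_k;\R^3)$. Let $z\to\infty$ and $\eta\to0$.
\end{proof}

In (i) the composition $\xi$ is reproduced exactly. This matters for $\lambda=\infty$, where a small systematic error in the charge would be too expensive.

By (ii) and Reshetnyak's theorem \cite[Theorem 2.38]{AFP}, the functionals $\int\varphi(d\rho)$ and, for $\Omega$ of class $C^1$, $\int_{\del\Omega}\varphi_\del(\nu,d\rho)$ are weakly-$*$ lower semicontinuous.

\section{The Limit in the Bulk}\label{sec:bulk}

Theorem \ref{thm:bulk} follows from Propositions \ref{prop:lower} and \ref{prop:upper}. We write $d=\dist(\cdot,\del\Omega_r)$. For a measure $\mathfrak m$ on $\R^3$, we denote by $\mathfrak m^\flat$ its image under $y\mapsto ry$, divided by $\alpha$. Constants may now also depend on $\Omega$, on the limits $\lambda,\kappa,\tau$, and on a given energy bound.

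\subsection{Compactness and the Lower Bound}

\begin{proposition}[Compactness]
If $E_r(\rho_r)\le C\alpha$, then a subsequence of $\rho_r/\alpha$ converges vaguely to a finite measure $\rho$ with nonnegative components. If $b_r=0$ and $\lambda>0$, then also $Q_r\rho_r/\alpha\rightharpoonup Q_0\rho$ in $H^{-1}(\Omega)$.
\end{proposition}

\begin{proof}
The masses are bounded by \eqref{eq:crude}. If $b_r=0$, then $E_r(\rho_r)\ge cr\|Q_r\rho_r\|^2_{H^{-1}(\Omega)}$, so $Q_r\rho_r/\alpha$ is bounded when $\lambda>0$. Smooth test functions identify the limit.
\end{proof}

Consider a sequence $r\to0$ along which $E_r(\rho_r)/\alpha\to\mathsf E<\infty$. Choose states $(\sigma_r,u_r,J_r,p_r)$ in $\Omega_r$, for the concentration $b_r$, with $\sigma_r^\flat=\rho_r/\alpha$ and $\en_r(\Omega_r)\le E_r(\rho_r)+1$. Along a subsequence we have, vaguely in $\R^3$ and for every $h\in\N$,
\[
\sigma_r^\flat\weakstar\rho,\qquad(\sigma_r|_{\{d<h\}})^\flat\weakstar\rho^h,\qquad(\en_r|_{\{d<h\}})^\flat\weakstar\en^h .
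\]
The measures $\rho^h$ and $\en^h$ live on $\del\Omega$ and increase with $h$. They therefore converge in total variation to measures $\rho^\wall$ and $\en^\wall$. Put $\rho'=\rho-\rho^\wall$. Then $\rho'\ge0$, and $\rho'=\rho$ in $\Omega$.

Young's inequality gives, for $A\subset\Omega_r$ and $T>0$,
\begin{equation}\label{eq:p}
\int_A|p_r|\,dy\le\frac{C\alpha}T+b_r|A|\,\frac{\max\{B(T),B(-T)\}}T .
\end{equation}

\begin{proposition}\label{prop:lower}
In this situation,
\[
\mathsf E\ge\en^\wall(\del\Omega)+\int_{\overline\Omega}\varphi(d\rho')+W(Q_0\rho|_\Omega).
\]
In particular, $\mathsf E\ge E(\rho|_\Omega)$.
\end{proposition}

\begin{proof}
Fix $\eta$ and apply Proposition \ref{prop:clusters} for each $r$. There are at most $C\alpha$ clusters. Let $h\in\N$ exceed the number $R$ that Corollary \ref{cor:stable} assigns to $L$ and $\eta$. Call $k$ \emph{deep} if $V_k\subset\{d\ge h\}$. By \eqref{eq:coercive}, the set $A_r=\{u_r=0\}\cup\bigcup_kV_k$ has volume at most $CL^3\alpha=o(r^{-3})$. We have
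\begin{equation}\label{eq:split}
\en_r(\Omega_r)\ge\en_r(\{d<h\})+\sum_{k\text{ deep}}\en_r(V_k)+\en_r(\{d\ge h\}\setminus A_r).
\end{equation}
After division by $\alpha$, the first term has lower limit at least $\en^h(\del\Omega)$.

\textbf{Step 1: The clusters.} By \eqref{eq:clusters} and Corollary \ref{cor:stable}(i), for small $r$,
\[
\sum_{k\text{ deep}}\en_r(V_k)\ge\sum_{k\text{ deep}}\E_b(\omega_k;\R^3)-C\eta\alpha\ge\sum_{k\text{ deep}}\varphi(\omega_k(\R^3))-C\eta\alpha .
\]
Pick $y_k\in V_k$. Along a subsequence, $(\sum_{k\text{ deep}}\omega_k(\R^3)\delta_{y_k})^\flat$ converges vaguely to a measure $\rho_{\eta,h}$. A molecule with $d\ge h+L$ belongs to a deep cluster unless it was discarded, and no molecule with $d<h$ does. Hence
\begin{equation}\label{eq:TV}
|\rho_{\eta,h}-\rho'|(\R^3)\le C\eta+2|\rho^\wall-\rho^h|(\R^3).
\end{equation}
By lower semicontinuity, the second term of \eqref{eq:split} contributes at least $\int\varphi(d\rho_{\eta,h})-C\eta$.

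\textbf{Step 2: The far field.} We show that the third term contributes at least $W(Q_0\rho|_\Omega)$. We may assume $\lambda>0$ and $\kappa<\infty$. Let $\Psi\in C_c^\infty(\Omega)$ and $\psi(y)=\Psi(ry)$. For small $r$, $\psi$ is supported in $\{d\ge h\}$. Young's inequality and the equation $f_{\sigma_r}=\div J_r+p_r$ give
\[
\en_r(\{d\ge h\}\setminus A_r)\ge\int f_{\sigma_r}\psi-\frac{\eps(1)}{2r}\int|\nabla\Psi|^2-\frac{b_r}{r^3}\int B(\Psi)-\int_{A_r\cap\Omega_r}\big(p_r\psi-J_r\cdot\nabla\psi\big).
\]
After division by $\alpha$, the first three terms converge to the expression in \eqref{eq:W}. Since $r^{-1}=O(\alpha)$,
\[
\int_{A_r}|J_r||\nabla\psi|\le C\alpha^{1/2}\,r\|\nabla\Psi\|_\infty|A_r|^{1/2}=o(\alpha^{1/2}r^{-1/2})=o(\alpha).
\]
Since $b_r|A_r|=o(\alpha)$, estimate \eqref{eq:p} with $T\to\infty$ gives $\int_{A_r\cap\Omega_r}|p_r|=o(\alpha)$. Now take the supremum over $\Psi$.

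Finally, let $\eta\to0$ and $h\to\infty$, using \eqref{eq:TV} and lower semicontinuity once more.
\end{proof}

\subsection{The Upper Bound}

\begin{lemma}\label{lem:density}
Let $E(\rho)<\infty$. There are $\rho_n\in C_c^\infty(\Omega;\R^N_+)$ with $E(\rho_n)\le E(\rho)$ that converge to $\rho$ when tested with bounded uniformly continuous functions.
\end{lemma}

\begin{proof}
Take $\chi$ from Lemma \ref{lem:cutoff}(ii) and a standard even mollifier $k_\delta$, with $\delta\|\nabla\chi\|_\infty\le\eta$ and $\delta<\dist(\supp\chi,\del\Omega)$. Put $\tilde\rho=(1+2\eta)^{-1}(\chi\rho)*k_\delta$. By Jensen's inequality, $\int\varphi(d\tilde\rho)\le\int\varphi(d\rho)$.

For $\Psi\in C_c^\infty(\Omega)$ let $\tilde\Psi=(1+2\eta)^{-1}\chi\,(\Psi*k_\delta)$. Then $\int\Psi\,dQ_0\tilde\rho=\int\tilde\Psi\,dQ_0\rho$ and $\int B(\tilde\Psi)\le\int B(\Psi)$. Since $\|\Psi*k_\delta-\Psi\|_2\le\delta\|\nabla\Psi\|_2$, we also have $\|\nabla\tilde\Psi\|_2\le\|\nabla\Psi\|_2$. Hence $W(Q_0\tilde\rho)\le W(Q_0\rho)$. Let $\eta,\delta\to0$ while $\{\chi=1\}$ exhausts $\Omega$.
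\end{proof}

For use in Section \ref{sec:boundary}, our construction allows additional molecules at the wall. Let $K_\eta=R_0e^{1/\eta}+2s+1$. If $\Omega$ is bounded, an \emph{$\eta$-wall family} consists, for each small $r$, of finitely many $\omega_k\in\A(\Omega_r)$ and numbers $h_k\ge1$, bounded uniformly in $k$ and $r$, such that $\omega_k$ lies in $\{d<h_k\}$ and the sets $\Nb_{K_\eta h_k}(\supp\omega_k)$ are disjoint. Its \emph{cost} is
\[
\mathsf c=\limsup_{r\to0}\frac1\alpha\sum_k\E_{b_r}(\omega_k;\Omega_r).
\]
If $\Omega$ is unbounded, only the empty family is allowed.

\begin{lemma}\label{lem:construction}
Let $\rho\in C_c^\infty(\Omega;\R^N_+)$ with $E(\rho)<\infty$, and let an $\eta$-wall family of finite cost $\mathsf c$ be given. There are $\sigma_r\in\A(\Omega_r)$ such that the measures $\sigma_r^\flat$ are supported in a fixed compact subset of $\Omega$, converge weakly-$*$ to $\rho$, and
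\[
\limsup_{r\to0}\frac1\alpha\E_{b_r}\Big(\sigma_r+\sum_k\omega_k;\Omega_r\Big)\le(1+C\eta)(E(\rho)+\mathsf c).
\]
\end{lemma}

\begin{proof}
Below, the terms $O(\cdot)$ and $o(\cdot)$ may depend on $\rho$, $\eta$ and the wall family, but $C$ does not.

\textbf{Step 1: Macroscopic fields.} Let $\mu=Q_0\rho$. If $\kappa=\infty$, put $J=0$ and $p=0$. If $\kappa<\infty$, we choose $J\in L^2$ and a bounded $p$ with compact support in $\Omega$ such that
\begin{equation}\label{eq:macro}
\div J+p=\mu,\qquad\frac{\lambda}{2\eps(1)}\|J\|_2^2+\int_\Omega(\kappa B)^*(p)\le(1+C\eta)W(\mu).
\end{equation}
For $\lambda=0$ take $p=0$ and $J=\nabla\Delta^{-1}\mu$. For $\lambda=\infty$ take $J=0$ and $p=\mu$, and omit the first term; here $W(\mu)=\int(\kappa B)^*(\mu)$. For $0<\lambda<\infty$ apply Lemma \ref{lem:dual}(ii) with $u\equiv1$, permittivity $\eps(1)/\lambda$ and concentration $\kappa$. Multiply the resulting pair by a cut-off $\chi$ from Lemma \ref{lem:cutoff}(ii) that equals $1$ on $\supp\mu$. The defect $-J\cdot\nabla\chi$ has $H^{-1}(\Omega)$-norm at most $\eta\|J\|_2$. It is therefore the divergence of a field of at most this $L^2$-norm, which we add to $\chi J$.

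Put $\hat J(y)=\alpha r^2J(ry)$, $\hat p(y)=\alpha r^3p(ry)$ and $\hat\mu(y)=\alpha r^3\mu(ry)$.

\textbf{Step 2: Placing the clusters.} Let $\ell=(r^3\alpha(1+\|\rho\|_\infty))^{-1/3}$, so that $\ell\to\infty$ and $r\ell\to0$. Consider the $O(\alpha)$ cubes $Q$ of a grid of side $\ell$ that meet $r^{-1}(\supp\rho\cup\supp p)$. The vectors $\xi_Q=\alpha\int_{rQ}\rho\,dx$ satisfy $|\xi_Q|\le1$. Write $\xi_Q=\sum_{\omega\in\mathcal S}\theta_{Q,\omega}\,\omega(\R^3)$ as in Lemma \ref{lem:phi}(i). Then $\sum_\omega\theta_{Q,\omega}\le1$.

Independently for each $Q$, translate $\omega$ to the center $y_Q$ of $Q$ with probability $\theta_{Q,\omega}$, and leave $Q$ empty with the remaining probability. Call the result $\omega_Q$ and its net charge $q_Q$. Put
\[
\sigma_r=\sum_Q\omega_Q,\qquad n_r=\sum_Q(q_Q-q\cdot\xi_Q)\,\ell^{-3}\1_Q .
\]
Since $\mathbb E\,\omega_Q(\R^3)=\xi_Q$, independence and \eqref{eq:sobolev} give $\mathbb E\|n_r\|^2_{H^{-1}(\Omega_r)}=O(\alpha/\ell)$. A sum over $Q$ of bounded independent variables has variance $O(\alpha)$. By the inequalities of Markov, Chebyshev and Jensen, we can thus fix outcomes with
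\begin{equation}\label{eq:outcome}
\sigma_r^\flat\weakstar\rho,\qquad\|n_r\|^2_{H^{-1}(\Omega_r)}=o(\alpha),\qquad\sum_Q\E_b(\omega_Q;\R^3)\le(1+\eta)\,\alpha\int\varphi(d\rho)+o(\alpha).
\end{equation}

\textbf{Step 3: States and cut-offs.} By Corollary \ref{cor:stable}(i), each nonzero $\omega_Q$ has a state in $\Omega_r$ with energy at most $\E_b(\omega_Q;\R^3)+o(1)$, uniformly in $Q$. If $\kappa<\infty$, then $b=0$, and we choose a state for the concentration $0$. It has $p_Q=0$, so it is also a state for $b_r$, with the same energy.

The norms $\|J_Q\|_2$ are bounded. By Lemma \ref{lem:cutoff}(i) and H\"older's inequality, there are cut-offs $\chi_Q$ as in Lemma \ref{lem:glue} with $\|g_Q\|_{6/5}\le\eta$ and $V_Q\subset B_R(y_Q)$, where $R$ does not depend on $r$. For empty cubes let $g_Q=0$. If $\kappa<\infty$, then \eqref{eq:trunc} gives $\int g_Q=q_Q$.

For each nonzero wall piece choose a state with energy at most $(1+\eta)\E_{b_r}(\omega_k;\Omega_r)$, and put
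\[
\chi_k=\Theta\big(\dist(\cdot,\supp\omega_k)/h_k\big),\qquad\Theta(t)=\min\{1,(1-\eta\log(t/R_0))_+\}.
\]
By the choice of $K_\eta$, all the sets $V_k$ and $V_Q$ are disjoint for small $r$. Where $\nabla\chi_k\neq0$ we have $d\le2\dist(\cdot,\supp\omega_k)$, so $|\nabla\chi_k|\le2\eta/d$. Hardy's inequality $\|\zeta/d\|_2\le C\|\nabla\zeta\|_2$ holds in $\Omega_r$ with a constant independent of $r$. It gives
\begin{equation}\label{eq:wallerror}
\Big\|\sum_kg_k\Big\|^2_{H^{-1}(\Omega_r)}\le C\eta^2\sum_k\|J_k\|_2^2\le C\eta^2\,\mathsf c\,\alpha+o(\alpha).
\end{equation}

\textbf{Step 4: The fields between the clusters.} Let $A_r$ be the union of the sets $V_k$ and $V_Q$. Then $|A_r|=O(\alpha+r^{-2})=o(r^{-3})$. With $Q'=Q\setminus B_R(y_Q)$, define
\[
J_0=\hat J\,\1_{\Omega_r\setminus A_r},\qquad p_0=\sum_Qc_Q\frac{\1_{Q'}}{|Q'|},\qquad c_Q=\begin{cases}\int g_Q&\text{if }\kappa=\infty,\\ \int_Q\hat p&\text{if }\kappa<\infty.\end{cases}
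\]
In both cases $c_Q=O(1)$. We claim that
\begin{equation}\label{eq:D0}
\D_{b_r}(1,J_0,p_0)\le(1+C\eta)\,\alpha W(\mu)+o(\alpha).
\end{equation}
For the flux, note that $\|\hat J\|_2^2=\alpha\cdot r\alpha\|J\|_2^2$. If $\kappa=0$, then $p_0=0$. Otherwise the ionic term equals
\[
\sum_Qb_r|Q'|\,B^*\Big(\frac{c_Q}{b_r|Q'|}\Big).
\]
If $\kappa=\infty$, then $b_r|Q'|\to\infty$, and every summand is $o(1)$ because $B^*(t)=o(|t|)$ at $0$. If $0<\kappa<\infty$, then $b_r|Q'|=(1+o(1))\alpha\kappa|rQ|$, and the argument of $B^*$ is the mean of $p/\kappa$ over $rQ$, up to $o(1)$. By Jensen's inequality the sum is at most $\alpha\int(\kappa B)^*(p)+o(\alpha)$. With \eqref{eq:macro}, this proves \eqref{eq:D0}.

\textbf{Step 5: The remaining charge.} If $\kappa=\infty$, then $\sum_Qg_Q-\div J_0-p_0=\sum_Qz_Q$ with $z_Q=g_Q-p_0\1_Q$. If $\kappa<\infty$, then $\div\hat J=\hat\mu-\hat p$, so
\[
\sum_Qg_Q-\div J_0-p_0=\div(\1_{A_r}\hat J)+n_r+\sum_Qz_Q,\qquad z_Q=g_Q-(n_r+\hat\mu-\hat p+p_0)\1_Q .
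\]
The first term has squared norm at most $\alpha\cdot r\alpha\int_{rA_r}|J|^2=o(\alpha)$. The second is controlled by \eqref{eq:outcome}. In both cases $z_Q$ is supported in $Q$, has integral zero, and satisfies $\|z_Q-g_Q\|_\infty=O(\ell^{-3})$. The Sobolev--Poincar\'e inequality on cubes is scale invariant and yields
\[
\Big\|\sum_Qz_Q\Big\|^2_{H^{-1}(\Omega_r)}\le C\sum_Q\|z_Q\|_{6/5}^2\le C\eta^2|\sigma_r|(\Omega_r)+O(\alpha/\ell)\le C\eta^2\alpha E(\rho)+o(\alpha).
\]
Insert these bounds, together with \eqref{eq:outcome}, \eqref{eq:wallerror} and \eqref{eq:D0}, into Lemma \ref{lem:glue}.
\end{proof}

\begin{proposition}\label{prop:upper}
If $E(\rho)<\infty$, there are $\rho_r$ with $\rho_r/\alpha\weakstar\rho$ and $\limsup_{r\to0}E_r(\rho_r)/\alpha\le E(\rho)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:construction}, with the empty wall family, to the measures from Lemma \ref{lem:density}, and let $\eta\to0$. Vague convergence is metrizable on sets of bounded mass, so we can take a diagonal sequence.
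\end{proof}

\section{Boundary Effects}\label{sec:boundary}

We now prove Theorem \ref{thm:boundary}, so $\Omega$ is bounded and of class $C^1$. For the lower bounds we keep the notation introduced before Proposition \ref{prop:lower}. By that proposition, it suffices to show
\begin{equation}\label{eq:goal}
\en^\wall(\del\Omega)+\int_{\del\Omega}\varphi(d\rho')\ge E_\del(\rho|_{\del\Omega}).
\end{equation}
For the upper bounds we construct wall families. Lemmas \ref{lem:density} and \ref{lem:construction} and a diagonal argument then give the recovery sequence.

\subsection{The Subcritical Regime $\tau=0$}

\begin{proof}[Proof of the lower bound]
Apply Proposition \ref{prop:clusters}, and consider the clusters for which $V_k$ meets $\{d<h\}$. Each such $V_k$ lies in $B_{h+L}(y_k)$ for some $y_k\in\del\Omega_r$. By \eqref{eq:clusters} and Corollary \ref{cor:stable}(iii) with $x_0=ry_k$, for small $r$,
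\[
\sum_k\varphi_\del\big(\nu(ry_k),\omega_k(\R^3)\big)\le\en_r(\{d<h+L\})+C\eta\alpha .
\]
As in \eqref{eq:TV}, every limit of $(\sum_k\omega_k(\R^3)\delta_{y_k})^\flat$ differs from $\rho^\wall$ by at most $C\eta+2|\rho^\wall-\rho^h|(\R^3)$ in total variation. Let $r\to0$, and then $h\to\infty$ and $\eta\to0$. Lower semicontinuity gives $\int\varphi_\del(\nu,d\rho^\wall)\le\en^\wall(\del\Omega)$. Since $\varphi_\del\le\varphi$ and $\varphi_\del(\nu,\cdot)$ is subadditive, \eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of the upper bound]
Partition $\del\Omega$ into small sets and concentrate the mass of each at one of its points. By continuity of $\varphi_\del$, Jensen's inequality and \eqref{eq:phi}, it suffices to realize a finite sum
\[
\sum_l\theta_l\,\omega_l(\R^3)\,\delta_{x_l},\qquad x_l\in\del\Omega,\quad\omega_l\in\A(H_{\nu(x_l)}),
\]
at a cost of at most $\sum_l\theta_l\E_b(\omega_l;H_{\nu(x_l)})$. Since $\alpha=o(r^{-2})$, we can choose, for each $l$, $\lfloor\theta_l\alpha\rfloor$ points of $\del\Omega_r$ within distance $o(1/r)$ of $x_l/r$, such that the minimal distance between all chosen points tends to infinity. Place copies of $\omega_l$ at these points by Corollary \ref{cor:stable}(iii), with an error tending to zero. For every $\eta$, this is an $\eta$-wall family with the required limit and cost.
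\end{proof}

\subsection{The Critical Regime $0<\tau<\infty$}

We first show that, unless the salt screens it, the mass that does not stay at the wall is neutral.

\begin{lemma}\label{lem:neutral}
If $\tau\in(0,\infty]$ and $\kappa<\infty$, then $Q_0\rho'|_{\del\Omega}=0$.
\end{lemma}

\begin{proof}
Let $\Psi\in C^1(\R^3)$ and $\theta(t)=\min\{1,(t-1)_+\}$. Put $\Psi_\delta=\Psi\cdot(1-\theta(\dist(\cdot,\del\Omega)/\delta))$. We test $f_{\sigma_r}=\div J_r+p_r$ with $\psi(y)=\Psi_\delta(ry)\theta(d(y)/h)$, extended by zero outside $\Omega_r$. In this proof $C$ may depend on $\Psi$.

We have $\|\nabla\psi\|_2^2\le Cr^{-2}/h+C_\delta r^{-1}$ and $r^{-2}\le C\alpha$. Therefore
\[
\Big|\int J_r\cdot\nabla\psi\Big|\le C\alpha h^{-1/2}+o(\alpha).
\]
The support of $\psi$ has volume at most $C\delta r^{-3}$, so \eqref{eq:p} gives $|\int p_r\psi|\le\alpha(C/T+C_T\delta)$. Finally, $\psi$ has Lipschitz constant at most $C/h+o(1)$. In $\Omega_r$ it differs from $\Psi_\delta(r\,\cdot)\1_{\{d\ge h\}}$ only on $\{h\le d<2h\}$. Dividing by $\alpha$ and letting $r\to0$, we obtain
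\[
\Big|\int\Psi_\delta\,dQ_0\rho'\Big|\le Ch^{-1/2}+C|\rho^\wall-\rho^h|(\R^3)+\frac CT+C_T\delta .
\]
Let $h\to\infty$, then $\delta\to0$, then $T\to\infty$.
\end{proof}

Next, we record two properties of $\lay$. First, it is a Borel function. Indeed, patches lie in open boxes, so Corollary \ref{cor:stable}(ii) shows that $\Pi_{h,L}(\cdot,m)$ is lower semicontinuous. Hence $\Pi(\cdot,m)$ is Borel. Since $0\le\Pi_{h,L}\le Ch|m|$, the function $\Pi(\nu,\cdot)$ is a supremum of finite convex functions, and it vanishes on $-\R^N_+$. It is thus convex and lower semicontinuous, and its domain has interior points. So the supremum defining $\lay$ can be restricted to rational $m$.

Second, let $\mathcal Y_\nu\subset\R^N\times\R$ be the set of all limits of $L_n^{-2}(\omega_n(H_\nu),\E_b(\omega_n;H_\nu))$, where the $\omega_n$ are $(h,L_n)$-patches for some fixed $h$, and $L_n\to\infty$. Almost optimal patches for $\Pi_{h,L}(\nu,m)$ have bounded mass and energy per area. Hence $\Pi(\nu,m)=\sup_{(\xi,w)\in\mathcal Y_\nu}(m\cdot\xi-w)$. By the Fenchel--Moreau theorem,
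\begin{equation}\label{eq:epi}
\text{the epigraph of }\lay(\nu,\cdot)\text{ is the closed convex hull of }\mathcal Y_\nu+\{0\}\times[0,\infty).
\end{equation}

\begin{proof}[Proof of the lower bound]
We use the blow-up method of \cite{FM}. The concentration bound gives $|\rho^h|(B_t(x))\le Cht^2$. Hence $\rho^h=\tau^{-1}\xi_h\Hm^2$ and $\rho^\wall=\tau^{-1}\xi\Hm^2$ for integrable densities on $\del\Omega$. Let $w_h$ and $w$ be the densities of the absolutely continuous parts of $\tau\en^h$ and $\tau\en^\wall$. By Lemma \ref{lem:neutral}, \eqref{eq:goal} follows once we show that $w\ge\lay(\nu,\xi)$ almost everywhere.

Fix a point $x_0$ at which all these measures have the stated densities as derivatives, and at which $\xi_h\to\xi$ and $w_h\to w$. Almost every point has these properties. From now on the densities and $\nu$ are evaluated at $x_0$. Use coordinates $(x',x_3)$ with $x_0=0$ and $\nu=(0,0,-1)$. Fix $m\in\R^N$, $\eta$, and integers $h\ge2s$ and $L\ge100h$. Put
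\[
Z(h)=\{y:\ |y'|<\delta/r,\ |y_3|<\delta/r,\ d(y)<h\},\qquad \mathsf A=\pi\delta^2r^{-2}.
\]
We let first $r\to0$ and then $\delta\to0$, avoiding the countably many $\delta$ for which $\en^\wall$ charges $\{|x'|=\delta\}$. In this iterated limit,
\[
\mathsf A^{-1}\sigma_r(Z(h))\to\xi_h,\qquad\mathsf A^{-1}\en_r(Z(h))\to w_h,\qquad\mathsf A^{-1}\en_r(Z(5h))\to w_{5h}\le w .
\]

Take a planar grid of side $L$, and let $S_k$ be its squares contained in $\{|y'|<\delta/r\}$. Let $T$ consist of those $y\in Z(5h)$ for which $d(y)\ge h$, or $y'$ is within distance $3h$ of a grid line, or $y'$ lies in none of the $S_k$. The last condition concerns only a rim of width $2L$, whose energy is $o(\alpha)$. By averaging over the position of the grid we can thus achieve
\begin{equation}\label{eq:T}
\mathsf A^{-1}\en_r(T)\le w-w_h+Cwh/L+o(1).
\end{equation}

Near $x_0$ the boundary is a graph. Let $y_k\in\del\Omega_r$ be the point of the rescaled graph above the center of $S_k$. Choose $\chi$ equal to $1$ on $[-\frac L2+2h,\frac L2-2h]^2\times[-2h,2h]$ and supported in $[-\frac L2+h,\frac L2-h]^2\times[-3h,3h]$, with $|\nabla\chi|\le C/h$ and $|\nabla^2\chi|\le C/h^2$. Apply Lemma \ref{lem:cut} to $\chi_k=\chi(\cdot-y_k)$, obtaining configurations $\omega_k$.

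For small $\delta$ and $r$, the boundary in $B_L(y_k)$ lies within distance $1$ of the horizontal plane through $y_k$. This has the following consequences.
\begin{itemize}
\item The sets $V_k\cap\Omega_r$ are disjoint subsets of $Z(5h)$.
\item Poincar\'e's inequality on vertical lines allows $\Lambda=Ch$.
\item All points of $\Omega_r$ within distance $R_0$ of $\Omega_r\cap\{0<\chi_k<1\}$ belong to $T\cap V_k$.
\item The configurations $\sum_k\omega_k$ and $\sigma_r|_{Z(h)}$ agree outside $T$.
\end{itemize}
By the second and third of these and by \eqref{eq:F}, we have $\|F\cdot\nabla\chi_k\|^2_{H^{-1}(\Omega_r)}\le C\en_r(T\cap V_k)$. Therefore
\[
\sum_k\E_{b_r}(\omega_k;\Omega_r)\le\Big(1+\eta+\frac C{\eta h^2}\Big)\en_r(Z(5h))+\frac C\eta\en_r(T).
\]
By Corollary \ref{cor:stable}(iii), a translate of $\omega_k$ is a $(4h,L)$-patch in $H_\nu$, and
\[
m\cdot\omega_k(\R^3)\le L^2\,\Pi_{4h,L}(\nu,m)+\E_{b_r}(\omega_k;\Omega_r)+\eta .
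\]
Sum over the at most $\mathsf A/L^2$ squares, divide by $\mathsf A$, and pass to the limit using \eqref{eq:T}. This gives
\[
m\cdot\xi_h\le\Pi_{4h,L}(\nu,m)+\eta+\Big(1+\eta+\frac C{\eta h^2}\Big)w+C\Big(\frac1\eta+|m|\Big)\Big(w-w_h+\frac{wh}L\Big).
\]
Let $L\to\infty$, then $h\to\infty$, then $\eta\to0$. We find $m\cdot\xi\le\Pi(\nu,m)+w$ for all $m$, as required.
\end{proof}

\begin{proof}[Proof of the upper bound]
Fix a decomposition $\rho|_{\del\Omega}=\tau^{-1}\xi\Hm^2+\rho''$ of finite energy. It suffices to realize the energy of each such decomposition.

\textbf{Step 1: The part $\rho''$.} Partition $\del\Omega$ into finitely many small Borel sets $A_l$. Replace $\rho''|_{A_l}$ by $\rho''(A_l)$ times a smooth probability density with compact support in $\Omega$, close to $A_l$. By Jensen's inequality this does not increase the self-energy. If $\kappa<\infty$, the new measure is neutral, and if $\kappa=\infty$, then $W=0$. Adding it to $\rho|_\Omega$ therefore increases $E$ by at most $\Phi(\rho'')$. So we may assume $\rho''=0$.

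\textbf{Step 2: A layer near one point.} Fix $\eta$. Let $x_0$ be a Lebesgue point of $\xi$ and of $\lay(\nu,\xi)$, and let $\nu_0=\nu(x_0)$. By \eqref{eq:epi} there are $h\in\N$, finitely many weights $t_l\ge0$ with sum $1$, and $(h,L_l)$-patches $\omega_l$ such that
\[
\Big|\sum_lt_l\frac{\omega_l(\R^3)}{(L_l')^2}-\xi(x_0)\Big|\le\eta,\qquad\sum_lt_l\frac{\E_b(\omega_l;H_{\nu_0})}{(L_l')^2}\le\lay(\nu_0,\xi(x_0))+\eta,
\]
where $L_l'=L_l+2K_\eta(h+1)$. Here we used that the $L_l$ can be taken arbitrarily large once $h$ is fixed.

Let $\Gamma=\del\Omega\cap\overline{B_\delta(x_0)}$. As $\delta\to0$, its projection to the tangent plane contains a disc of radius $(1-o(1))\delta$. Split this disc into sectors with area fractions $t_l$ and dilate by $1/r$. In the $l$th sector take all squares of a grid of side $L_l'$, parallel to the base of $\omega_l$, that fit into the sector. At the boundary point above the center of each square, place a centered copy of $\omega_l$ by Corollary \ref{cor:stable}(iii).

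For all sufficiently small $\delta$ this is an $\eta$-wall family with $h_k=h+1$. Its rescaled measures converge to a measure on $\Gamma$ whose total mass differs from $\tau^{-1}\int_\Gamma\xi\,d\Hm^2$ by at most $C\eta\Hm^2(\Gamma)$. Its cost is at most $\tau^{-1}\int_\Gamma\lay(\nu,\xi)\,d\Hm^2+C\eta\Hm^2(\Gamma)$.

\textbf{Step 3: Covering.} By Vitali's covering theorem, there are finitely many disjoint sets $\Gamma$ as in Step 2, of diameter at most $\eta$, outside of which the integral of $|\xi|$ is at most $\eta$. They have positive mutual distances, so the union of their families is again an $\eta$-wall family. Its cost is at most $\tau^{-1}\int_{\del\Omega}\lay(\nu,\xi)\,d\Hm^2+C\eta$. Its limit measure converges weakly-$*$ to $\tau^{-1}\xi\Hm^2$ as $\eta\to0$.
\end{proof}

\subsection{The Supercritical Regime $\tau=\infty$}

The set $\{d<h\}$ contains at most $Chr^{-2}=o(\alpha)$ molecules. Hence $\rho^\wall=0$ and $\rho'=\rho$, and \eqref{eq:goal} follows from Lemma \ref{lem:neutral}. For the upper bound, apply Step 1 of the preceding proof to $\rho''=\rho|_{\del\Omega}$ and use the empty wall family. This completes the proof of Theorem \ref{thm:boundary}. \qed

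\section{Conclusion and Future Directions}

In the whole dilute range, the energy per molecule splits into the energy of bounded clusters, a macroscopic Poisson--Boltzmann energy, and a boundary term. The limits of $b_r$, $r\alpha$, $r^2\alpha$ and $b_r/(r^3\alpha)$ determine the form of these terms.

We have not treated the dense regime $r^3\alpha\to\theta>0$. Theorem \ref{thm:bulk} cannot hold there, because the concentration bound forces every limit measure to have a bounded density. Proposition \ref{prop:clusters} remains valid, but there is no longer room to move the clusters apart. We expect that the mean displacement field then enters the cell problem.

\end{document}
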